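\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem~A}
\numberwithin{equation}{section}

\newcommand{\RRR}{\mathbb R}
\newcommand{\ZZZ}{\mathbb Z}
\newcommand{\TTT}{\mathbb T}
\newcommand{\Cc}{\overline{C}}

\begin{document}

\title{Minimal spaces with nonminimal powers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B05; Secondary 37B45}
\keywords{Minimal map, minimal space, DST space, composant, Cartesian power.}

\begin{abstract}
Dirb\'ak, Snoha and \v Spitalsk\'y proved that the square of a DST space $X$
carries no minimal continuous map. They also obtained continua which carry both
invertible and noninvertible minimal maps while their squares carry neither.
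We give a short and elementary proof of their theorem. It rests on the
observation that a continuous surjection $X^N\to X$ is already surjective on
some copy of $X$ parallel to a coordinate axis. The argument is the same for
all $N\ge2$, so it also answers their question about the higher powers of $X$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}\label{S:intro}

All spaces in this note are metrizable, and a \emph{continuum} is a nonempty
compact connected space. A continuous selfmap is \emph{minimal} if each of its
forward orbits is dense or, equivalently, if the whole space is the only
nonempty closed set mapped into itself. A space is \emph{minimal} if it has a
minimal selfmap, invertible or not. We write $\TTT=\RRR/\ZZZ$.

\subsection{Powers of minimal spaces}

Bruin, Kolyada and Snoha \cite{BKS} asked whether a product of two compact
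minimal spaces must be minimal. The version for homeomorphisms was refuted by
Boro\'nski, Clark and Oprocha \cite{BCO}. The general version was refuted in a
preprint of Snoha and \v Spitalsk\'y \cite{SS} and, in a stronger form, by
Dirb\'ak, Snoha and \v Spitalsk\'y \cite[Theorem~A]{DSS}. That theorem concerns
the \emph{DST spaces}, the continua constructed by Downarowicz, Snoha and
Tywoniuk in \cite[Section~4]{DST}.

As in \cite{DSS}, a compact space $Y$ is \emph{product-minimal} if for each
minimal map $T$ of any space there is a continuous $S\colon Y\to Y$ with
$T\times S$ minimal. We prove the following.

\begin{theoremA}
Let $X$ be any DST space and let $N\ge2$.
\begin{enumerate}
\item There is a minimal homeomorphism of $X$, but no continuous selfmap of
$X^N$ is minimal (see Theorem~\ref{T:main}).
\item If $Y$ is a product-minimal path-connected continuum, then $X\times Y$ is
minimal and $(X\times Y)^N$ is not (see Subsection~\ref{SS:end}).
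\item For every $n\ge1$, the space $X\times\TTT^n$ has both a minimal
homeomorphism and a minimal noninvertible map, and $(X\times\TTT^n)^N$ is not
minimal (see Subsection~\ref{SS:end}).
\end{enumerate}
\end{theoremA}

The case $N=2$, $n\ge2$ is exactly \cite[Theorem~A]{DSS}. Part~(1) for $N\ge3$
solves the problem posed at the end of \cite[Section~15]{DSS}. The list of
product-minimal spaces in \cite[Theorem~B]{DSS} is a separate result, which we
neither use nor reprove.

\subsection{Comparison with earlier proofs}

We know of no proof of the theorem later than the one in
\cite[Sections~12 and 14--16]{DSS}. There, the action of a surjection $F$ on the
four types of path components of $X\times X$ is recorded by four partial
functions on $\ZZZ$, and a sequence of lemmas reduces their domains to two
configurations. For minimal $F$, Brouwer's theorem on a dense null sequence of
squares then identifies $F^2$ with a product of two homeomorphisms. The argument
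is afterwards adapted to a third factor $Y$. Our proof differs in three places.

\begin{itemize}
\item We treat one coordinate function of $F$ at a time and find a surjective
slice of it (Lemma~\ref{L:slice}). This is the main new step. It replaces the
case analysis in the product by the study of a single selfmap of $X$, whatever
$N$ and $Y$ are.
\item We do not identify $F$ or any of its iterates, but only exhibit one orbit
which is not dense. No fixed point theorem or approximation is needed.
\item The noninvertible map in (3) is given by a formula. In \cite{DSS} it is
obtained from a theorem on centralizers of flows together with the inverse limit
construction of \cite[Theorem~2.1]{BCO}.
\end{itemize}

Several ingredients are due to others, although we include their proofs.
Encoding a map by an integer function with increments $0$ and $1$, which
minimality turns into a translation on a half-line, comes from \cite{DSS}. The
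final obstruction, the rational dependence of two circle rotations, is that of
\cite{BCO,DSS}. The alternative ``onto, or into one composant'' is used for maps
of one variable in \cite{DST}. Lemma~\ref{L:rotation} is a case of
\cite[Proposition~1]{KST}, and its Baire category proof also appears in
\cite{DSS}. Proposition~\ref{P:noninv} adapts the blow-up of a backward orbit
performed on the torus by \v Sotola and Trofimchuk \cite{ST} with the method of
Hric and J\"ager \cite{HJ}, cf.~\cite{BCJL}. We carry it out on the graph of a
weighted series, as in \cite{DST}, where a functional equation replaces the
uniform continuity estimates.

Section~\ref{S:DST} lists the features of the construction in \cite{DST} that we
use; apart from textbook facts, nothing else is assumed.
Sections~\ref{S:surj} and~\ref{S:nonmin} prove all the negative assertions of
Theorem~A, and Section~\ref{S:exist} supplies the minimal maps.

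\section{The structure of DST spaces}\label{S:DST}

The \emph{composant} of a point in a continuum is the union of the proper
subcontinua containing that point. In a nondegenerate indecomposable continuum
the composants are dense, pairwise disjoint and uncountable in number
\cite{Nad}. By definition, each proper subcontinuum lies in one of them.

Fix a DST space $X$. It has the following properties; see \cite[Section~4]{DST},
or the summary of that construction in \cite[Subsection~12.1]{DSS}.

\begin{enumerate}
\item[(X1)] $X$ is a nondegenerate indecomposable continuum with a minimal
homeomorphism.
\item[(X2)] One composant $\gamma$ is the union of distinct path components
$C_m$ ($m\in\ZZZ$) of $X$. Each other composant is a single path component of
$X$.
\item[(X3)] There are arcs $W_m\subseteq C_m$ such that
$\Cc_m=C_m\cup W_{m+1}$ for all $m$.
\item[(X4)] There are a continuous surjection $\theta\colon X\to\TTT$ and
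$\tau\in\TTT$ such that $\theta(W_m)=\{m\tau\}$ for all $m$.
\end{enumerate}

For (X4), recall that $X$ is built over the suspension flow $(\phi_t)$ of a
minimal Cantor system. It projects onto the phase space of this flow, and $W_m$
is the fiber over $\phi_{mt_0}(x_0)$, for a fixed point $x_0$ of that space and a
fixed time $t_0$. Take $\theta$ to be this projection followed by the circle
coordinate of the suspension, normalized to vanish at $x_0$, and take
$\tau=t_0 \bmod 1$.

Put $G=X\setminus\gamma$. The path components contained in $G$ are dense in $X$,
while the sets $C_m$ are not. By (X3),
\begin{equation}\label{EQ:chain}
\Cc_{m-1}\cap\Cc_m=W_m
\qquad\text{and}\qquad
\Cc_m\cap\Cc_{m+2}=\emptyset .
\end{equation}

\section{Towards the proof of Theorem~A: Surjections onto $X$}\label{S:surj}

In this section and the next, $Y$ is a path-connected continuum, possibly a
point, and $Z=X^N\times Y$. The first $N$ coordinates of $z\in Z$ are denoted by
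$z_1,\dots,z_N$. Given $f\colon Z\to X$, $z\in Z$ and $1\le i\le N$, the
\emph{slice} $f_{z,i}\colon X\to X$ is obtained from $f$ by letting the $i$-th
coordinate vary and keeping all the others equal to those of $z$.

\begin{lemma}\label{L:slice}
If $f\colon Z\to X$ is a continuous surjection, then some slice $f_{p,i}$ with
$p\in G^N\times Y$ is surjective.
\end{lemma}

\begin{proof}
Suppose not. The image of each such slice is then a proper subcontinuum, so it
lies in one composant. Hence, for $p\in G^N\times Y$, the composant of $f(p)$ is
unaffected by changing one coordinate $p_i$. It is also unaffected by changing
the last coordinate, because $Y$ is path-connected. Thus
$f(G^N\times Y)\subseteq\alpha$ for a single composant $\alpha$.

Now, every continuous $g\colon X\to X$ with $g(G)\subseteq\alpha$ satisfies
$g(X)\subseteq\alpha$. Indeed, the continuum $g(X)=g(G)\cup\bigcup_m g(C_m)$
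meets only countably many composants, so it is proper; and it meets $\alpha$.
Applying this to the slices in the directions $1,\dots,N$ in turn, we replace
the factors $G$ by $X$, one at a time, in the inclusion
$f(G^N\times Y)\subseteq\alpha$. We arrive at $f(Z)\subseteq\alpha$, which
contradicts surjectivity.
\end{proof}

\begin{proposition}\label{P:surj}
Let $f\colon Z\to X$ be a continuous surjection. Then there are an index $i$ and
a function $\psi\colon\ZZZ\to\ZZZ$ such that, for all $m\in\ZZZ$ and $z\in Z$,
\begin{enumerate}
\item[(a)] $\psi(m+1)-\psi(m)\in\{0,1\}$;
\item[(b)] if $z_i\in\Cc_m$, then $f(z)\in\Cc_{\psi(m)}$;
\item[(c)] $f(z)\in\gamma$ if and only if $z_i\in\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g=f_{p,i}$ be the surjective slice from Lemma~\ref{L:slice}. It sends dense
path-connected sets to dense path-connected sets, so $g(G)\subseteq G$. Let $D$
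be the set of those $m$ for which $g(C_m)$ meets $\gamma$, and for $m\in D$
define $\psi(m)$ by $g(C_m)\subseteq C_{\psi(m)}$. Since $g$ is onto,
$\psi(D)=\ZZZ$.

(a) If $m\in D$, then
$g(W_{m+1})\subseteq\Cc_{\psi(m)}\subseteq C_{\psi(m)}\cup C_{\psi(m)+1}$ by
(X3). As $W_{m+1}\subseteq C_{m+1}$, it follows that $m+1\in D$ and that (a)
holds for $m$. If $D$ had a least element, $\psi$ would therefore be bounded
below. Hence $D=\ZZZ$.

(b) Let $Q$ consist of those $z\in Z$ for which $z_i\in C_m$ and each $z_j$ with
$j\ne i$ lies in the composant of $p_j$. These composants are path-connected and
dense, since $p_j\in G$. So $Q$ is path-connected and its closure is
$\{z\colon z_i\in\Cc_m\}$. Since $f(Q)$ contains $g(C_m)$, we have
$f(Q)\subseteq C_{\psi(m)}$. Now take closures.

(c) If $z_i\in\gamma$, then $f(z)\in\gamma$ by (b). Suppose that $z_i\in G$ and
$f(z)\in C_k$. The slice $f_{z,i}$ sends the dense path component of $z_i$ into
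$C_k$, and hence all of $X$ into $\Cc_k$. But for $m$ with $\psi(m)=k+2$ it sends
$\Cc_m$ into $\Cc_{k+2}$ by (b). This contradicts \eqref{EQ:chain}.
\end{proof}

\section{Proof of Theorem~A(1): An orbit which is not dense}\label{S:nonmin}

We recall why every iterate $F^r$ of a minimal map $F$ of a continuum is
minimal. If $M$ is a minimal set of $F^r$, then so are $F(M),\dots,F^{r-1}(M)$.
Any two of these $r$ closed sets are equal or disjoint, and their union is
$F$-invariant, hence is the whole space. By connectedness, so is $M$.

In view of (X1), Theorem~A(1) follows from the next result with $Y$ a point.

\begin{theorem}\label{T:main}
If $X$ is a DST space, $Y$ is a path-connected continuum and $N\ge2$, then
$Z=X^N\times Y$ is not minimal.
\end{theorem}

\begin{proof}
Suppose that $F\colon Z\to Z$ is minimal. By compactness $F$ is onto, so
Proposition~\ref{P:surj} applies to its coordinate functions
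$F_1,\dots,F_N\colon Z\to X$. It gives indices $\sigma(j)$ such that
\begin{equation}\label{EQ:sigma}
F_j(z)\in\gamma\iff z_{\sigma(j)}\in\gamma ,
\end{equation}
and this property determines $\sigma$. If $j\ne j'$, then some $z$ has
$F_j(z)\in\gamma$ and $F_{j'}(z)\notin\gamma$, so $\sigma(j)\ne\sigma(j')$. Thus
$\sigma$ is a permutation. By \eqref{EQ:sigma}, the permutation belonging to
$F^r$ is $\sigma^r$. After replacing $F$ by $F^{N!}$, we may therefore assume
that $\sigma$ is the identity.

Fix $j\in\{1,2\}$, and let $\psi$ be the function which
Proposition~\ref{P:surj} assigns to $F_j$. Then
\begin{equation}\label{EQ:slab}
z_j\in\Cc_m\implies F_j(z)\in\Cc_{\psi(m)} .
\end{equation}
The integer $\delta(m)=\psi(m)-m$ is never zero, for otherwise the nonempty
proper closed set $\{z\colon z_j\in\Cc_m\}$ would be invariant. The increments of
$\delta$ are $0$ or $-1$, so $\delta$ is nonincreasing and of constant sign. If
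it is positive, it is constant near $+\infty$; if it is negative, it is constant
near $-\infty$. In both cases there are integers $a_j\ne0$ and $m_j$ such that
$\delta(m-1)=\delta(m)=a_j$ whenever $m=m_j+ka_j$ with $k\ge0$. For these $m$,
\eqref{EQ:chain} and \eqref{EQ:slab} give
\[
z_j\in W_m=\Cc_{m-1}\cap\Cc_m
\implies
F_j(z)\in\Cc_{m+a_j-1}\cap\Cc_{m+a_j}=W_{m+a_j}.
\]

Choose $w\in Z$ with $w_1\in W_{m_1}$ and $w_2\in W_{m_2}$. Then
$F^k(w)_j\in W_{m_j+ka_j}$ for $j=1,2$ and all $k\ge0$. By (X4), the continuous
function
\[
Z\to\TTT,\qquad z\mapsto a_2\,\theta(z_1)-a_1\,\theta(z_2),
\]
has the constant value $(a_2m_1-a_1m_2)\tau$ on the orbit of $w$. It is not
constant on $Z$, because $\theta$ is onto and $a_2\ne0$. So the orbit of $w$ is
not dense, a contradiction.
\end{proof}

\section{Products with the circle. Proof of Theorem~A(2,3)}\label{S:exist}

\subsection{Auxiliary results}

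Let $B$ be a nondegenerate continuum with a metric $d$ and a minimal
homeomorphism $T$. Fix $b_0\in B$ and put $E=B\times\TTT$.

\begin{lemma}\label{L:rotation}
For some $\beta\in\TTT$, the homeomorphism $P(b,y)=(Tb,y+\beta)$ of $E$ is
minimal.
\end{lemma}

\begin{proof}
Take $n_k\to\infty$ with $T^{n_k}b_0\to b_0$. For every $l$ and every open arc
$J$, the set of those $\beta$ with $n_k\beta\in J$ for some $k\ge l$ is open and
dense. By Baire's theorem we can choose $\beta$ so that every tail of the
sequence $(n_k\beta)$ is dense in $\TTT$. A nonempty closed $P$-invariant set
projects onto $B$, so it contains a point $(b_0,y)$. It then contains
$\{b_0\}\times\TTT$ by the choice of $\beta$, hence $\{T^nb_0\}\times\TTT$ for
all $n\ge0$, hence all of $E$.
\end{proof}

\begin{proposition}\label{P:noninv}
The space $E$ has a minimal noninvertible map.
\end{proposition}

\begin{proof}
Take $P$ from Lemma~\ref{L:rotation} and put $e_0=(b_0,0)$. We blow up the
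backward orbit of $e_0$ to arcs. With $\{\cdot\}$ denoting the fractional part,
define $u\colon E\to[0,1]$ by
\[
u(b,y)=\int_0^1\{y+s\,d(b,b_0)\}\,ds .
\]
By dominated convergence, $u$ is continuous except at $e_0$, where its value is
$0$. Let $u^+$ be $u$ with this one value changed to $1$, and set
\[
U=\sum_{k\ge0}3^{-k-1}\,u\circ P^k,
\qquad
U^+=\sum_{k\ge0}3^{-k-1}\,u^+\circ P^k .
\]
Then $U$ is lower and $U^+$ is upper semicontinuous, so
\[
\Gamma=\{(e,v)\in E\times\RRR\colon U(e)\le v\le U^+(e)\}
\]
is compact. The fiber of $\Gamma$ over $e$ is an arc if $P^ke=e_0$ for some
$k\ge0$, and a point otherwise. In particular, the fiber over $Pe_0$ is a point,
since $P$ has no periodic orbit.

\emph{1st step.} The map $H(b,y,v)=(b,y-v)$ is a homeomorphism $\Gamma\to E$.

Fix $b$ and let $y$ range over $\RRR$. The function $u(b,\cdot)$ is right
continuous with left limits $u^+(b,\cdot)$, and $y-u(b,y)$ is nondecreasing
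because $y-\{y\}$ is. As this holds for every $b$ and $\sum3^{-k-1}<1$, the
function $y-U(b,y)$ is strictly increasing and right continuous, with left
limits $y-U^+(b,y)$. It also commutes with $y\mapsto y+1$. Hence the intervals
$[y-U^+(b,y),\,y-U(b,y)]$ partition $\RRR$, compatibly with integer
translations. So $H$ is a continuous bijection between compact spaces.

\emph{2nd step.} The space $\Gamma$ has a minimal noninvertible map.

Define
\[
S(e,v)=
\begin{cases}
(Pe,\;3v-u(e)) & \text{if } e\ne e_0,\\
(Pe_0,\;U(Pe_0)) & \text{if } e=e_0.
\end{cases}
\]
The identities $U\circ P=3U-u$ and $U^+\circ P=3U^+-u^+$ show that
$S(\Gamma)\subseteq\Gamma$. Clearly $S$ is continuous off the fiber over $e_0$.
It is also continuous on that fiber: if $e_n\to e_0$, then every limit point of
$S(e_n,v_n)$ in the compact space $\Gamma$ belongs to the one-point fiber over
$Pe_0$. Since $S$ collapses the arc over $e_0$, it is not invertible.

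A nonempty closed $S$-invariant set $M$ projects onto $E$, because $P$ is
minimal. So $M$ contains all the one-point fibers. Consequently $H(M)$ contains
$\{b\}\times\TTT$ for each $b$ outside the countable set
$\{T^{-k}b_0\colon k\ge0\}$. Such points $b$ are dense in the continuum $B$, so
$H(M)=E$ and $M=\Gamma$.

By the two steps, $H\circ S\circ H^{-1}$ is the required map.
\end{proof}

\subsection{Proof of Theorem~A(2,3)}\label{SS:end}

For any path-connected continuum $Y$, the space
$(X\times Y)^N\cong X^N\times Y^N$ is not minimal by Theorem~\ref{T:main}. This
gives the negative assertions of (2) and (3). If $Y$ is product-minimal, then
$X\times Y$ is minimal by (X1) and the definition. Finally, (X1) and
Lemma~\ref{L:rotation} show by induction that $X\times\TTT^n$ has a minimal
homeomorphism for every $n\ge0$. For $n\ge1$, Proposition~\ref{P:noninv} with
$B=X\times\TTT^{n-1}$ provides a minimal noninvertible map as well. \qed

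\begin{thebibliography}{BCJL}

\bibitem[BCJL]{BCJL} F.~B\'eguin, S.~Crovisier, T.~J\"ager, F.~Le Roux,
\textit{Denjoy constructions for fibered homeomorphisms of the torus},
Trans. Amer. Math. Soc. \textbf{361} (2009), 5851--5883.

\bibitem[BCO]{BCO} J.~P.~Boro\'nski, A.~Clark, P.~Oprocha,
\textit{A compact minimal space $Y$ such that its square $Y\times Y$ is not
minimal}, Adv. Math. \textbf{335} (2018), 261--275.

\bibitem[BKS]{BKS} H.~Bruin, S.~Kolyada, L'.~Snoha,
\textit{Minimal nonhomogeneous continua},
Colloq. Math. \textbf{95} (2003), 123--132.

\bibitem[DSS]{DSS} M.~Dirb\'ak, L'.~Snoha, V.~\v Spitalsk\'y,
\textit{Minimal direct products}, arXiv:2005.06969.

\bibitem[DST]{DST} T.~Downarowicz, L'.~Snoha, D.~Tywoniuk,
\textit{Minimal spaces with cyclic group of homeomorphisms},
J. Dynam. Differential Equations \textbf{29} (2017), 243--257.

\bibitem[HJ]{HJ} R.~Hric, T.~J\"ager,
\textit{A construction of almost automorphic minimal sets}, arXiv:1302.3024.

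\bibitem[KST]{KST} S.~Kolyada, L'.~Snoha, S.~Trofimchuk,
\textit{Minimal sets of fibre-preserving maps in graph bundles},
Math. Z. \textbf{278} (2014), 575--614.

\bibitem[Nad]{Nad} S.~B.~Nadler, Jr.,
\textit{Continuum theory. An introduction}, Marcel Dekker, New York, 1992.

\bibitem[SS]{SS} L'.~Snoha, V.~\v Spitalsk\'y,
\textit{Minimal space with non-minimal square}, arXiv:1803.06323.

\bibitem[ST]{ST} J.~\v Sotola, S.~Trofimchuk,
\textit{Construction of minimal non-invertible skew-product maps on
2-manifolds}, arXiv:1407.4674.

\end{thebibliography}
\end{document}
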